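\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\title[Fourier-invariant functions with prescribed zeros]
{Fourier-invariant functions vanishing on an arbitrary locally finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bondarenko and Seip proved that for $0\le\beta\le1/2$, there is a nonzero
continuous function in $L^1(\R)\cap L^2(\R)$ that equals its Fourier transform
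and vanishes at $\sqrt n/[\log(\e+n)]^\beta$ for every $n\ge0$. We give a short
and elementary proof of this theorem, based on a periodic cutoff and Dirichlet's
pigeonhole argument. The spacing of the nodes plays no role in the proof, which
applies to every set without finite accumulation points. In particular, such a
function exists for $\beta>1/2$ as well.
\end{abstract}

\maketitle

\section{Introduction}

The interpolation formula of Radchenko and Viazovska \cite{RV} recovers an even
Schwartz function $f$ from the numbers $f(\sqrt n)$ and $\widehat f(\sqrt n)$,
$n\ge0$, where
\[
 \widehat f(\xi)\coloneqq\int_\R f(x)\e^{-2\pi i x\xi}\dd x .
\]
Question~1 of \cite{RV} asks if the formula is valid for every function for which
the interpolation series makes sense and converges absolutely. Bondarenko and
Seip recently showed that it is not. They considered the nodes
\[
 \lambda_n(\beta)\coloneqq\frac{\sqrt n}{[\log(\e+n)]^\beta},\qquad n\ge0,
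\]
and obtained the following result \cite[Theorem~1.1]{BS}, whose case $\beta=0$
is the required counterexample.

\begin{theorem}[Bondarenko--Seip]\label{thm:main}
For each $0\le\beta\le\tfrac12$, there is an even, real-valued, continuous
function $f_\beta$ in $L^1(\R)\cap L^2(\R)$ satisfying
\[
 \widehat f_\beta=f_\beta,\qquad
 f_\beta(\lambda_n(\beta))=0\quad(n\ge0),\qquad
 f_\beta(\tfrac12)=1 .
\]
\end{theorem}

The proof in \cite{BS} takes place in a Hilbert space of Hermite expansions. It
uses Mehler's formula, the Schur test, and a large sieve-type inequality to show
that a Gram matrix of reproducing kernels is close to the identity. That matrix
is unbounded when $\beta>\tfrac12$, and the existence of $f_\beta$ in this range
was left undecided. Our aim is to give a much simpler proof, in which the
density of the nodes is irrelevant.

As explained in \cite{BS}, Theorem~\ref{thm:main} lies between two results of
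opposite character. Kulikov, Nazarov, and Sodin \cite{KNS} proved that if $f$
and $\widehat f$ belong to the Sobolev space $H^1(\R)$ and vanish on a
sufficiently dense discrete set, then $f=0$. In $L^2(\R)$, by contrast, Amrein
and Berthier \cite{AB} found nonzero functions $f$ such that $f$ and
$\widehat f$ vanish almost everywhere on prescribed sets of finite measure. We
will see that, with regard to locally finite sets, continuous integrable
functions behave in the second way. An early sign of this flexibility is
Katznelson's example \cite{Ka}, in which $f$ and $\widehat f$ are continuous and
integrable but the Poisson summation formula fails.

We will deduce Theorem~\ref{thm:main} from an interpolation theorem for
arbitrary locally finite sets, given in Section~\ref{sec:int}. The idea is as
follows. Multiplying a function by a thin periodic cutoff, we can make its $L^1$
norm as small as we please, while keeping its values at the nodes and at most
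tripling the $L^1$ norm of its Fourier transform. If $h$ is the resulting even
function, then $h+\widehat h$ is Fourier-invariant and takes the desired values
up to the error $\widehat h$. The Fourier transform of this error is $h$, which
is small in $L^1$. We may therefore treat the error in the same way at a much
smaller cost, and sum the successive corrections. The cutoff is constructed in
Section~\ref{sec:cutoff}, which completes the proof. In Section~\ref{sec:beyond},
we discuss denser nodes and the limits of the method.

The individual tools are classical. The cutoff is de la Vall\'ee Poussin's
trapezoid, and the use of Dirichlet's theorem to place a set near an arithmetic
progression is familiar from the theory of thin sets; see \cite{Ko}. Cutoffs
with small support and bounded multiplier norm also appear in the restriction
theorem of Forrest, Spronk, and Wood \cite[Theorem~3.2]{FSW}. The iteration is
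modeled on the usual proof of the open mapping theorem. Successive corrections
were recently used by Bertolini, Florit-Simon, Liehr, and Taylor
\cite[Theorem~1.4]{BFLT} in a related non-uniqueness problem, for functions
whose spectrum has periodic gaps.

We write $\norm{\cdot}_p$ for the norm of $L^p(\R)$. A subset of $\R$ is
\emph{locally finite} if it has finitely many points in each bounded interval.

\section{An interpolation theorem for locally finite sets}\label{sec:int}

Let $\cW$ be the real vector space of even, real-valued, continuous functions
$g$ such that both $g$ and $\widehat g$ are integrable. By Fourier inversion,
every $g$ in $\cW$ satisfies
\begin{equation}\label{eq:basic}
 \widehat g\in\cW,\qquad \widehat{\widehat g}=g,\qquad
 \norm{g}_\infty\le\norm{\widehat g}_1 .
\end{equation}
Being bounded and integrable, the functions in $\cW$ belong to $L^2(\R)$.

\begin{theorem}\label{thm:int}
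Let $\Lambda\subset\R$ be locally finite. For every $g$ in $\cW$, there is an
$f$ in $\cW$ such that $\widehat f=f$ and $f=g$ on $\Lambda$.
\end{theorem}

Let us first see that this contains Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\Lambda\coloneqq\{\tfrac12\}\cup\{\lambda_n(\beta):n\ge0\}$ is locally
finite because $\lambda_n(\beta)\to\infty$. We have $\lambda_0(\beta)=0$, and
since $1\le\log(\e+n)\le1+n$ and $\beta\le\tfrac12$,
\[
 \lambda_n(\beta)\ge\sqrt{\frac n{1+n}}>\frac23,\qquad n\ge1 .
\]
It therefore suffices to apply Theorem~\ref{thm:int} to a smooth, even,
real-valued function $g$ that is supported in
$\{\tfrac13\le|x|\le\tfrac23\}$ and has $g(\tfrac12)=1$.
\end{proof}

The proof of Theorem~\ref{thm:int} rests on two facts. The first is that
functions in $\cW$ may be truncated. If $g$ is in $\cW$ and
$u(x)\coloneqq g(x)\max(0,1-|x|/R)$, then $\widehat u$ is the convolution of
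$\widehat g$ with the Fej\'er kernel $\sin^2(\pi R\xi)/(\pi^2R\xi^2)$, which is
an approximate identity. Hence $u$ is a compactly supported member of $\cW$, and
\begin{equation}\label{eq:fejer}
 \norm{\widehat g-\widehat u}_1\to0\qquad\text{as }R\to\infty .
\end{equation}
The second is the following lemma, to be proved in the next section.

\begin{lemma}\label{lem:cutoff}
Let $\Lambda\subset\R$ be locally finite, let $u$ in $\cW$ have compact support,
and let $\varepsilon>0$. Then there is an $h$ in $\cW$ such that
\[
 h=u\ \text{ on }\Lambda,\qquad
 \norm{h}_1\le\varepsilon,\qquad
 \norm{\widehat h}_1\le3\norm{\widehat u}_1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
We start from $g_0\coloneqq g$. Given $g_n$ in $\cW$, we use \eqref{eq:fejer} to
choose a compactly supported $u_n$ in $\cW$ with
$\norm{\widehat g_n-\widehat u_n}_1\le2^{-n}$. Let $h_n$ be the function given
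by Lemma~\ref{lem:cutoff} for $u=u_n$ and $\varepsilon=2^{-n}$, and set
\[
 f_n\coloneqq h_n+\widehat h_n,\qquad
 g_{n+1}\coloneqq g_n-u_n-\widehat h_n .
\]
By \eqref{eq:basic}, both functions are in $\cW$, and $\widehat f_n=f_n$. Since
$h_n=u_n$ on $\Lambda$, we have
\begin{equation}\label{eq:telescope}
 f_n=g_n-g_{n+1}\quad\text{on }\Lambda .
\end{equation}
Moreover, $\widehat g_{n+1}=(\widehat g_n-\widehat u_n)-h_n$, so that
\begin{equation}\label{eq:error}
 \norm{g_{n+1}}_\infty\le\norm{\widehat g_{n+1}}_1\le2^{-n}+2^{-n}.
\end{equation}
Using \eqref{eq:basic} and the two bounds of the lemma, we also find that
\[
 \norm{f_n}_\infty\le\norm{\widehat f_n}_1=\norm{f_n}_1
 \le2^{-n}+3\norm{\widehat u_n}_1
 \le4\cdot2^{-n}+3\norm{\widehat g_n}_1 ,
\]
and the right-hand side is summable by \eqref{eq:error}. Thus the series
$f\coloneqq\sum_{n\ge0}f_n$ converges both uniformly and in $L^1(\R)$. Its sum
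is even, real-valued, continuous, and integrable, and taking Fourier transforms
term by term gives $\widehat f=f$. Finally, \eqref{eq:telescope} and
\eqref{eq:error} show that
\[
 f(x)=\lim_{N\to\infty}\bigl(g_0(x)-g_N(x)\bigr)=g(x),\qquad x\in\Lambda .
 \qedhere
\]
\end{proof}

\section{The periodic cutoff}\label{sec:cutoff}

For $0<a\le\tfrac12$, consider the continuous $1$-periodic function
\[
 T_a(x)\coloneqq\max\Bigl(0,\,1-\frac{\dist(x,\Z)}{a}\Bigr).
\]
Its $k$th Fourier coefficient is $a$ for $k=0$ and
$\sin^2(\pi ka)/(\pi^2k^2a)$ for $k\ne0$. These numbers are nonnegative and
summable, so the Fourier series represents $T_a$ everywhere, and their sum is
$T_a(0)=1$. For $0<\delta\le\tfrac14$, we form the trapezoid
\[
 V_\delta\coloneqq2T_{2\delta}-T_\delta .
\]
It is even and nonnegative, its mean value is $3\delta$, and
\begin{equation}\label{eq:plateau}
 V_\delta(x)=1\qquad\text{when }\dist(x,\Z)\le\delta .
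\end{equation}
From the expansions of $T_{2\delta}$ and $T_\delta$, we get
\begin{equation}\label{eq:three}
 V_\delta(x)=\sum_{k\in\Z}c_k\e^{2\pi ikx},\qquad\sum_{k\in\Z}|c_k|\le3 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
Choose a positive integer $R$ such that $u$ vanishes outside $[-R,R]$, and then
$0<\delta\le\tfrac14$ so small that $6R\delta\norm{u}_\infty\le\varepsilon$. Let
$x_1,\ldots,x_m$ be the points of $\Lambda$ in $[-R,R]$. By Dirichlet's theorem
on simultaneous approximation, there is an integer $q\ge1$ such that
\begin{equation}\label{eq:dirichlet}
 \dist(qx_j,\Z)\le\delta,\qquad j=1,\ldots,m .
\end{equation}
Indeed, if we divide $[0,1)^m$ into finitely many cubes of side at most
$\delta$, then the points $(\ell x_1,\ldots,\ell x_m)$ modulo $1$ fall in the
same cube for two different integers $\ell$, and we let $q$ be their positive
difference. (If $m=0$, we take $q=1$.)

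We now set
\[
 h(x)\coloneqq u(x)V_\delta(qx).
\]
This function is even, real-valued, and continuous. It agrees with $u$ at each
$x_j$ by \eqref{eq:plateau} and \eqref{eq:dirichlet}, and both functions vanish
at the other points of $\Lambda$. Since $[-R,R]$ consists of whole periods of
$V_\delta(qx)$,
\[
 \norm{h}_1\le\norm{u}_\infty\int_{-R}^RV_\delta(qx)\dd x
 =6R\delta\norm{u}_\infty\le\varepsilon .
\]
Lastly, \eqref{eq:three} gives
$\widehat h(\xi)=\sum_{k}c_k\widehat u(\xi-kq)$. Hence
$\norm{\widehat h}_1\le3\norm{\widehat u}_1$, and in particular $h$ is in $\cW$.
\end{proof}

The proofs of Theorem~\ref{thm:int} and Theorem~\ref{thm:main} are now complete.

\section{The case of denser nodes}\label{sec:beyond}

The assumption $\beta\le\tfrac12$ served only to keep the nodes away from the
point $\tfrac12$. In general, let $\Lambda$ be locally finite and suppose that
neither $x_0$ nor $-x_0$ is in $\Lambda$. Applying Theorem~\ref{thm:int} to
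$\Lambda\cup\{x_0\}$ and a smooth even bump concentrated near $\pm x_0$, we
obtain an $f$ in $\cW$ with
\[
 \widehat f=f,\qquad f=0\ \text{ on }\Lambda,\qquad f(x_0)=1 .
\]
Thus Theorem~\ref{thm:main} holds as stated for every $\beta>\tfrac12$ for which
$\tfrac12$ is not itself a node. For the remaining countably many values of
$\beta$, it holds with another point of normalization.

The construction in \cite{BS} yields something that ours does not: for
$\beta\le\tfrac12$, it places $f_\beta$ in a specific Hilbert space contained in
$\cW$ and describes the values that this space takes at the nodes. We do not
recover that additional information. In fact, an argument valid for all locally
finite sets cannot give any fixed weighted improvement of integrability, as we
now check.

Let $w\ge1$ be continuous with $w(x)\to\infty$ as $|x|\to\infty$. The
nondecreasing function
\[
 \omega(t)\coloneqq\sup_{\xi\in\R}\frac{\min(2,2\pi t|\xi|)}{w(\xi)},
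 \qquad t\ge0,
\]
tends to $0$ as $t\to0$. By taking sufficiently many equally spaced points in
each interval $[j,j+1]$, $j\in\Z$, we therefore obtain a locally finite set
$\Lambda$ such that
\[
 \int_\R\omega(\dist(x,\Lambda))\,w(x)\dd x\le\tfrac12 .
\]
Suppose that $f=\widehat f$ vanishes on $\Lambda$ and that
$M\coloneqq\norm{wf}_1$ is finite. Writing $f$ as its own Fourier integral, we
get $|f(x)-f(y)|\le M\omega(|x-y|)$, and hence
$|f(x)|\le M\omega(\dist(x,\Lambda))$. Integration against $w$ gives
$M\le M/2$, so $f=0$. In this sense, $L^1(\R)$ is the right space in
Theorem~\ref{thm:int}.

\begin{thebibliography}{99}

\bibitem{AB}
W.~O.~Amrein and A.~M.~Berthier,
\emph{On support properties of $L^p$-functions and their Fourier transforms},
J. Funct. Anal. \textbf{24} (1977), 258--267.

\bibitem{BFLT}
S.~Bertolini, E.~Florit-Simon, L.~Liehr, and M.~A.~Taylor,
\emph{Universal completeness of exponentials},
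arXiv:2609.20805 (2026).

\bibitem{BS}
A.~Bondarenko and K.~Seip,
\emph{Fourier-invariant functions with dense zero sets},
arXiv:2608.13468 (2026).

\bibitem{FSW}
B.~E.~Forrest, N.~Spronk, and P.~J.~Wood,
\emph{Operator Segal algebras in Fourier algebras},
Studia Math. \textbf{179} (2007), 277--295; arXiv:math/0601509.

\bibitem{Ka}
Y.~Katznelson,
\emph{Une remarque concernant la formule de Poisson},
Studia Math. \textbf{29} (1967), 107--108.

\bibitem{Ko}
T.~W.~K\"orner,
\emph{Some results on Kronecker, Dirichlet and Helson sets},
Ann. Inst. Fourier (Grenoble) \textbf{20} (1970), no.~2, 219--324.

\bibitem{KNS}
A.~Kulikov, F.~Nazarov, and M.~Sodin,
\emph{Fourier uniqueness and non-uniqueness pairs},
J. Math. Phys. Anal. Geom. \textbf{21} (2025), 84--130.

\bibitem{RV}
D.~Radchenko and M.~Viazovska,
\emph{Fourier interpolation on the real line},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 51--81.

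\end{thebibliography}
\end{document}
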